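\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Col}{Col}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
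\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bw}{{\textstyle\bigwedge}}

\begin{document}

\title[Exceptional zeros of Katz $p$-adic $L$-functions]{On the exceptional zero formula for Katz $p$-adic $L$-functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of B\"uy\"ukboduk and Sakamoto for the leading term at the trivial character of the Katz $p$-adic $L$-function of a CM field, under their hypotheses. The local input is obtained for all $\bZ_p$-extensions at once: class field theory determines it up to a scalar, which can be read off in an unramified direction. For imaginary quadratic fields, we deduce their unconditional formula from the $p$-adic Kronecker limit formula, without the main conjecture or the equivariant Tamagawa number conjecture.
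\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime. We choose embeddings $\iota_\infty$ and $\iota_p$ of $\overline{\bQ}$ into $\bC$ and $\bC_p$, and we identify these two fields by an isomorphism that carries $\iota_\infty$ to $\iota_p$. We write $W\subset\bC_p$ for the Witt ring of $\overline{\mathbb{F}}_p$.

The interpolation formula for the Katz $p$-adic $L$-function does not cover the trivial character $\one$, but some of its Euler-like factors may vanish there. Prompted by a question of Hida and Tilouine \cite[\S1.5]{HT94}, B\"uy\"ukboduk and Sakamoto \cite{BS} computed the resulting leading term along a $\bZ_p$-extension. Their formula is unconditional for imaginary quadratic fields, and for general CM fields they deduce it from conjectures on Rubin--Stark elements. The purpose of this article is to give a simpler proof of both results.

\subsection{Exceptional zeros over imaginary quadratic fields}

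We begin with the unconditional statement. Let $k$ be an imaginary quadratic field in which $p=\fp\fq$ splits, with $\fp$ induced by $\iota_p$. Let $\chi\neq 1$ be a character of $G_k$ of order prime to $p$, unramified above $p$, and let $L$ be the field it cuts out. Let $\Gamma_\infty$ be the Galois group of the $\bZ_p^2$-extension of $k$, let $\cA\subset W[[\Gamma_\infty]]$ be the augmentation ideal, and let $L_\fp^\chi\in W[[\Gamma_\infty]]$ be the Katz $p$-adic $L$-function, normalized as in \cite{BS}.

Suppose that $\chi(\fq)=1$. Let $u$ span $(\bC_p\otimes\cO_L^\times)^\chi$, and let $x\in(\bC_p\otimes\cO_L[1/p]^\times)^\chi$ be the unique element with $\ord_\fq(x)=1$ whose localization at $\fp$ is trivial. The $\cL$-invariant is the image
\[
\cL_\fp:=\rec_\fq(x)\in\bC_p\otimes\Gamma_\infty=\bC_p\otimes\cA/\cA^2
\]
of $x$ under the local reciprocity map.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{BS}}]\label{thm:quad}
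We have $L_\fp^\chi\in\cA\setminus\cA^2$, and the class of $L_\fp^\chi$ modulo $\cA^2$ is
\[
\cL_\fp\cdot\Bigl(1-\frac{\chi(\fp)}{p}\Bigr)\cdot\frac{\log_p\iota_p(u)}{\log|\iota_\infty(u)|^2}\cdot L'(\chi^{-1},0).
\]
\end{theorem}

The formula along any $\bZ_p$-extension follows by restriction. We make no assumption on the class number of $k$.

\subsection{Notation}

From now on $k$ is a CM field of degree $2g$ in which $p$ splits completely, $k^+$ is its maximal real subfield, and $\Sigma\sqcup\Sigma^c$ is a partition of the primes above $p$ into two complex conjugate sets. The character $\chi$ and the field $L$ are subject to the same conditions on order and ramification as above. Let $S$ consist of the places that divide $p\infty$ or ramify in $L$, and put
\[
V_p:=\{v\mid p:\chi(v)=1\},\qquad r:=\#V_p,\qquad e:=\#(V_p\cap\Sigma^c).
\]
For each $v\mid p\infty$ we fix an embedding of $\overline{\bQ}$ into $\bC_p$ or $\bC$ that induces $v$, and we call $w$ the place it defines. Exterior products over places are taken in a fixed order, and $(f_1\wedge\dots\wedge f_m)(x_1\wedge\dots\wedge x_m)=\det(f_i(x_j))$. We abbreviate $\bC_p\otimes_WM$ to $\bC_pM$.

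Let $k_\infty$ be the compositum of the $\bZ_p$-extensions of $k$ and let $\Gamma_\infty=\Gal(k_\infty/k)$. For $k\subseteq K\subseteq k_\infty$ put $\Lambda_K=W[[\Gal(K/k)]]$, and let $\iota$ be the involution that inverts group elements. With $T=W(1)\otimes\chi^{-1}$ and $T_K=T\otimes_W\Lambda_K^\iota$, we have the finitely generated $\Lambda_K$-modules
\[
U(K):=H^1(G_{k,S},T_K),\qquad H_v(K):=H^1(G_{k_v},T_K)\quad(v\mid p),\qquad H_\Sigma(K):=\bigoplus_{v\in\Sigma}H_v(K).
\]
Their exterior powers are taken over $\Lambda_K$. For $K/k$ finite, Kummer theory identifies $U(K)$ and $H_v(K)$ with the $\chi$-parts of $W\otimes\cO_{KL,S}^\times$ and $W\otimes(KL\otimes_kk_v)^{\times,\wedge}$, where $\wedge$ denotes pro-$p$ completion. For general $K$ they are the inverse limits of these under the norm. We write $y\mapsto y_K$ for the norm down to level $K$, and $H_v^f(K)\subseteq H_v(K)$ for the submodule given by the local units.

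A homomorphism $f$ on $L_w^\times$ gives a linear map
\[
y\longmapsto\sum_{\sigma\in\Gal(L/k)}\chi(\sigma)^{-1}f\bigl((\sigma y)_w\bigr).
\]
In this way $-\log|\cdot|_w$ gives a form $\ell_v$ on $U(k)$, where $|\cdot|_w$ is the normalized absolute value. For $v\mid p$, Iwasawa's logarithm gives a form $\log_v$ on $H_v(k)$, which maps $H^f_v(k)$ isomorphically onto $pW$. For $v\in V_p$, the same sum identifies $H_v(k)$ with $W\otimes\bQ_p^{\times,\wedge}$, and we obtain $\ord_v\colon H_v(k)\to W$ and $\rec_v\colon H_v(k)\to W\otimes\Gamma_\infty$. Uniformizers correspond to arithmetic Frobenius elements. These maps are applied to $U(k)$ through the localization $\loc_v$.

Let $\cA$ be the augmentation ideal of $W[[\Gamma_\infty]]$. Then $\cA/\cA^2=W\otimes\Gamma_\infty$, and $\cA^m/\cA^{m+1}$ consists of homogeneous polynomials of degree $m$ on $\Hom(\Gamma_\infty,\bQ_p)$. A $\bZ_p$-extension $k_\Gamma/k$ with group $\Gamma$ is the same as a line in this space, and the projection $F\mapsto F|_\Gamma$ to $W[[\Gamma]]$ restricts a polynomial to that line. Given $\Gamma$, we denote its layers by $k_n$, choose a topological generator $\gamma$, and put $t=\gamma-1$ and $\cA_\Gamma=(t)$. For $v\in V_p$ we define a form $\rho_v$ on $H_v(k)$ by
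\[
\rec_v(y)|_\Gamma=\rho_v(y)\,t\quad\text{in }\cA_\Gamma/\cA_\Gamma^2 .
\]

\subsection{Results for general CM fields}

Let $L^\chi_{p,\Sigma}\in W[[\Gamma_\infty]]$ be the Katz $p$-adic $L$-function \cite{Katz78,HT93}, normalized as in \cite[\S4]{BS}. Put $L^*(\chi^{-1},0)=\lim_{s\to0}s^{-g}L(\chi^{-1},s)\neq0$. For a basis $u_1,\dots,u_g$ of $(\bC_p\otimes\cO_L^\times)^\chi$, put
\[
\Reg_p:=\det(\log_vu_i)_{v\in\Sigma,\,i}\,,\qquad \Reg_\infty:=\det(\ell_v(u_i))_{v\mid\infty,\,i}\neq0 .
\]
The hypotheses of \cite{BS}, for a $\bZ_p$-extension $k_\Gamma/k$, are the following.
\begin{itemize}
\item[(H.1)] Every prime above $p$ has non-trivial decomposition group in $\Gamma$.
\item[(H.2)] $k_v=\bQ_p$ for all $v\mid p$, as already assumed.
\item[(H.3)] The $\Sigma$-Leopoldt conjecture, that is, $\Reg_p\neq0$.
\item[(H.4)] The Rubin--Stark conjecture for the finite layers of $Lk_\infty/k$.
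\item[(H.5)] Conjecture~\ref{conj:MRS} for $\Gamma$, and Conjecture~\ref{conj:rec}.
\end{itemize}
The invariant $\cL_{\Sigma,\Gamma}\in\bC_p\otimes\cA_\Gamma^e/\cA_\Gamma^{e+1}$ is recalled in Definition~\ref{def:L}.

\begin{theorem}[{\cite[Theorems 1.5 and 6.3]{BS}}]\label{thm:main}
Under {\rm(H.1)--(H.5)}, the element $L^\chi_{p,\Sigma}|_\Gamma$ lies in $\cA_\Gamma^e$, and its class modulo $\cA_\Gamma^{e+1}$ is
\[
(-1)^e\,\cL_{\Sigma,\Gamma}\cdot\prod_{v\in\Sigma}\Bigl(1-\frac{\chi(v)}p\Bigr)\prod_{v\in\Sigma^c\setminus V_p}\bigl(1-\chi(v)^{-1}\bigr)\cdot\frac{\Reg_p}{\Reg_\infty}\cdot L^*(\chi^{-1},0).
\]
In particular, its order of vanishing is $e$ exactly when $\cL_{\Sigma,\Gamma}\neq0$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.8]{BS}}]\label{cor:order}
If {\rm(H.2)--(H.5)} hold for every $\Gamma$ that satisfies {\rm(H.1)}, then $L^\chi_{p,\Sigma}\in\cA^e\setminus\cA^{e+1}$.
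\end{corollary}

\begin{remark}
We compare the proofs with those of \cite{BS}.

i) The plan of combining the two conjectures in (H.5) is due to B\"uy\"ukboduk and Sakamoto, and the difficulty in carrying it out is local. They descend the Coleman map $\Col_v$ from $\Gamma_\infty$ to $\Gamma$, using perfect complexes, local duality and a Tor computation \cite[Proposition 3.11]{BS}. They then find its constant term by separate calculations for unramified and ramified towers, the second of which uses a relative Lubin--Tate group adapted to the tower \cite[Proposition 3.13]{BS}.

We follow the single element $\Col_v^{-1}(1)$ instead, so that there is no map to descend. Its derivative is linear in the direction $\Gamma$, and in each direction it is a universal norm. These two facts determine it up to a scalar (Proposition~\ref{prop:key}), and no calculation with the Coleman series of the given tower is needed.

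ii) To obtain Theorem~\ref{thm:quad}, they verify (H.5) by means of Rubin's main conjecture, Selmer complexes, Bley's theorem on the equivariant Tamagawa number conjecture \cite{Bley06}, and the work of Burns, Kurihara and Sano \cite{BKS16}. We use none of these. The derivative is a linear form on a plane, and the Kronecker limit formulae at $\fp$ and at $\fq$ give its values on two lines.
\end{remark}

\begin{remark}
Several ideas used below come from earlier work.

i) Dividing a norm-coherent family by $\gamma-1$ and studying the bottom layer of the quotient goes back to Solomon \cite{Sol}. Bley \cite{Bley04} and Bley--Hofer \cite{BlH} did this for elliptic units, and \eqref{eq:wild} is a formula of the type they prove. Rivero \cite{Riv} computed derived elliptic units in a direction unramified at the exceptional prime. Recovering a derivative from more convenient directions in a larger family is the method of Greenberg and Stevens \cite{GS}. For other treatments of the Coleman map at the trivial character, see Venjakob \cite{Ven} and Maksoud \cite{Mak}; the latter extends the cyclotomic case of \cite{BS} to other Artin motives.

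ii) Bullach and Hofer \cite{BuH} have proved the Iwasawa theoretic Mazur--Rubin--Sano conjecture for elliptic units, so we claim no novelty for the absence of a class number hypothesis in Theorem~\ref{thm:quad}. Chida--Hsieh \cite{CH} and Betina--Hsieh \cite{BeH} obtain first derivative formulae in the cyclotomic direction from congruences between modular forms, without Rubin--Stark elements.
\end{remark}

\section{Rubin--Stark elements and the Mazur--Rubin--Sano conjecture}

In this section we recall the global objects and state the first half of (H.5).

\subsection{Rubin--Stark elements}

For $K/k$ finite inside $k_\infty$, let $\epsilon_K\in\bC_p\bw^gU(K)$ be the $\chi$-part of the Rubin--Stark element \cite{Rubin} for $(KL/k,S)$ and the archimedean places $w_1,\dots,w_g$. The Dirichlet regulator maps it to
\[
\sum_\psi\lim_{s\to0}s^{-g}L_S\bigl((\chi\psi)^{-1},s\bigr)\,e_{\chi\psi}\cdot w_1\wedge\dots\wedge w_g ,
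\]
where $\psi$ runs over the characters of $\Gal(K/k)$ and $e_{\chi\psi}$ is the corresponding idempotent. Let $\eta\in\bC_p\bw^{g+r}U(k)$ be the analogous element for $(L/k,S)$ and the archimedean places together with $V_p$. Hypothesis (H.4) says that these elements lie in Rubin's lattices. It serves only to formulate (H.5).

The space $\bC_pU(k)$ has dimension $g+r$, and $\eta$ is characterized by
\[
\Bigl(\bigwedge_{v\mid\infty}\ell_v\wedge\bigwedge_{v\in V_p}\ell_v\Bigr)(\eta)=\lim_{s\to0}s^{-g-r}L_S(\chi^{-1},s).
\]
For $v\in V_p$ we have $\ell_v=\log(p)\ord_v$, and the Euler factor at $v$ is $1-p^{-s}\sim s\log(p)$. With $\Ord:=\bw_{v\in V_p}\ord_v$, it follows that
\begin{equation}\label{eq:eta}
\Bigl(\bigwedge_{v\mid\infty}\ell_v\wedge\Ord\Bigr)(\eta)=\prod_{v\mid p,\ v\notin V_p}\bigl(1-\chi(v)^{-1}\bigr)\cdot L^*(\chi^{-1},0).
\end{equation}

\subsection{The Mazur--Rubin--Sano conjecture}

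For $v\mid p$, the local Artin symbol of $-1$ acts on $T_K$ as $-1$. Hence
\begin{equation}\label{eq:H0}
\text{no subquotient of $T_K$ has non-zero invariants under $G_{k_v}$ or $G_{k,S}$.}
\end{equation}

\begin{lemma}\label{lem:free}
Let $k_\Gamma/k$ be any $\bZ_p$-extension, and let $M$ be one of $U$, $H_v$, $H_\Sigma$.
\begin{itemize}
\item[(i)] $M(k_\Gamma)$ is free over $W[[\Gamma]]$, and the kernel of $M(k_\Gamma)\to M(k)$ is $tM(k_\Gamma)$.
\item[(ii)] An element of $\bw^gM(k_\Gamma)$ is determined by its images in $\bC_p\bw^gM(k_n)$ for $n\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\omega_n=\gamma^{p^n}-1$. By \eqref{eq:H0} and the long exact cohomology sequence, $M(k)$ has no $p$-torsion and
\[
0\longrightarrow M(k_\Gamma)\xrightarrow{\ \omega_n\ }M(k_\Gamma)\longrightarrow M(k_n)
\]
is exact. For $n=0$ this shows that $t$ is injective on $M(k_\Gamma)$ with $W$-free cokernel, and (i) follows from Nakayama's lemma. The injection $M(k_\Gamma)/\omega_n\to M(k_n)$ splits over the semisimple ring $\bC_p[\Gal(k_n/k)]$, so it remains injective after applying $\bC_p\bw^g$. An element of the free module $\bw^gM(k_\Gamma)$ whose images all vanish is therefore divisible by every $\omega_n$, and so is zero.
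\end{proof}

\begin{conjecture}[{\cite[Conjecture 2.9]{BS}}, after {\cite[Conjecture 4.2]{BKS17}}]\label{conj:MRS}
There is $\kappa\in\bw^gU(k_\Gamma)$ such that $t^r\kappa$ has image $\epsilon_{k_n}$ for every $n$, and
\begin{equation}\label{eq:MRS}
\lambda(\kappa_k)=\Bigl(\lambda\wedge\bigwedge_{v\in V_p}\rho_v\Bigr)(\eta)
\end{equation}
for every alternating $g$-form $\lambda$ on $\bC_pU(k)$.
\end{conjecture}

The sign $(-1)^{gr}$ of \cite{BS} is absorbed by writing $\lambda$ on the left. As in their proof, (H.5) means that this conclusion holds for the given $\Gamma$.

\section{Coleman maps}

In this section we recall the Coleman map over $k_\infty$ and compute the leading term of the generator that it singles out.

\subsection{Construction}

We first record that each prime above $p$ has an unramified direction in which it does not split completely.

\begin{lemma}\label{lem:tower}
For $\Phi\in\{\Sigma,\Sigma^c\}$ there is a $\bZ_p$-extension $K_\Phi/k$, ramified exactly at $\Phi$, in which no prime above $p$ splits completely. For each $v\mid p$, the reciprocity map $k_v^{\times,\wedge}\to\Gamma_\infty$ is injective.
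\end{lemma}

\begin{proof}
For $a=(a_v)\in\cO_k\otimes\bZ_p$ put $N(a)=\prod_{v\in\Phi}a_v\in\bZ_p$. This is $\pm1$ on $\cO_{k^+}^\times$, which has finite index in $\cO_k^\times$. By class field theory, the homomorphism $\log_p\circ N$ on $(\cO_k\otimes\bZ_p)^\times$ comes from a homomorphism $\nu\colon\Gamma_\infty\to\bQ_p$. The field $K_\Phi$ cut out by $\nu$ is ramified exactly at $\Phi$.

Let $v\in\Phi^c$ and write $v^h=(a)$ with $h\geq1$. Global reciprocity gives $h\,\nu(\mathrm{Frob}_v)=-\log_pN(a)$. Now $N(a)\in\bZ_p^\times$ is a product of conjugates of the algebraic integer $a$, which is not a global unit. So $N(a)$ is not a root of unity, and $\nu(\mathrm{Frob}_v)\neq0$. In particular, an element of the kernel of $k_v^{\times,\wedge}\to\Gamma_\infty$ has valuation zero. It is then trivial, because $1+p\bZ_p$ acts faithfully on the cyclotomic $\bZ_p$-extension.
\end{proof}

For $v\mid p$, let $K^v$ be whichever of $K_\Sigma$ and $K_{\Sigma^c}$ is unramified at $v$. Let $\varphi_v\neq1$ be the Frobenius element of $v$ in $\Gal(K^v/k)$, and put
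\[
P_v:=1-\chi(v)^{-1}\varphi_v^{-1}\in\Lambda_{K^v}\setminus\{0\}.
\]

\begin{theorem}[Coleman {\cite{Col79,Col83}}; see {\cite[Chapter I, \S\S2--3]{dS}}]\label{thm:Coleman}
Let $E/\bQ_p$ be finite and unramified, with Frobenius $\varphi$, and fix a generator $(\zeta_n)$ of $\bZ_p(1)$. Let $\beta=(\beta_n)_{n\geq1}$ be a norm-coherent sequence of principal units of the fields $E(\zeta_n)$. There is a unique $f_\beta\in\cO_E[[X]]^\times$ with $f_\beta^{\varphi^{-n}}(\zeta_n-1)=\beta_n$ for all $n$, and it satisfies
\[
\prod_{\zeta^p=1}f_\beta\bigl(\zeta(1+X)-1\bigr)=f_\beta^\varphi\bigl((1+X)^p-1\bigr).
\]
The series $\log f_\beta(X)-p^{-1}\log f_\beta^\varphi((1+X)^p-1)$ is the Amice transform of an $\cO_E$-valued measure $\mu_\beta$ on $\bZ_p^\times$. The map $\beta\mapsto\mu_\beta$ is Galois equivariant and turns norms in $E$ into traces. Its kernel and cokernel are both isomorphic to $\bZ_p(1)$.
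\end{theorem}

Setting $X=0$ gives
\begin{equation}\label{eq:X0}
\mathrm{N}_{E(\zeta_1)/E}(\beta_1)=f_\beta(0)^{1-\varphi^{-1}},\qquad \mu_\beta(\bZ_p^\times)=\Bigl(1-\frac\varphi p\Bigr)\log f_\beta(0).
\end{equation}

Let $v\mid p$. The inertia group of $v$ in $\Gamma_\infty$ maps isomorphically onto the Galois group of the cyclotomic $\bZ_p$-extension. So $k_\infty$ is generated by that extension and the finite layers $K$ that are unramified at $v$. For such $K$, the algebra $KL\otimes_kk_v$ is a product of fields $E$ as above, and $y\mapsto\sum_\sigma(\sigma y)_w\,\sigma^{-1}$ identifies $W\otimes_{\bZ_p}(\cO_{KL}\otimes_{\cO_k}\cO_{k_v})$ with $W[\Gal(KL/k)]$. Apply Theorem~\ref{thm:Coleman} to each factor and take coinvariants under $\mu_{p-1}\subset\bZ_p^\times$, which removes both copies of $\bZ_p(1)$. Extending scalars to $W$, taking $\chi$-parts and passing to the limit over $K$, we obtain the Coleman isomorphism
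\[
\Col_v\colon H_v(k_\infty)=H_v^f(k_\infty)\xrightarrow{\ \sim\ }W[[\Gamma_\infty]].
\]
The equality on the left holds because the residue degree of $v$ in $K^v$ is $p^\infty$, so that norm-coherent sequences have valuation zero.

\begin{definition}
Put $b_v:=\Col_v^{-1}(1)$. Let $\tilde c_v\in H_v^f(K^v)$ be the family of constant terms $f_\beta(0)$ attached to $b_v$ over the layers of $K^v$, and let $c_v\in H_v^f(k)$ be its bottom layer.
\end{definition}

In this notation \eqref{eq:X0} reads
\begin{equation}\label{eq:const}
(b_v)_{K^v}=P_v\,\tilde c_v,\qquad \Bigl(1-\frac{\chi(v)}p\Bigr)\log_v(c_v)=1 .
\end{equation}

\begin{remark}
In \cite{BS} and \cite{dS}, the multiplicative group may be replaced by any relative Lubin--Tate group of height one. The resulting map is again an isomorphism, and \eqref{eq:X0} is unchanged \cite[I.2.3, I.3.3--3.7]{dS}. We use nothing else about $\Col_v$, so the proofs below apply to every such choice.
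\end{remark}

\subsection{The leading term of $b_v$}

By \eqref{eq:const}, the bottom layer of $b_v$ is $(1-\chi(v)^{-1})c_v$. This vanishes exactly when $v\in V_p$. The next result covers that case, whatever the behaviour of $v$ in the tower.

\begin{proposition}\label{prop:key}
Let $v\in V_p$, and let $\pi\in\bC_pH_v(k)$ satisfy $\ord_v(\pi)=1$. For every $\bZ_p$-extension $k_\Gamma/k$ we have $(b_v)_{k_\Gamma}=t\,d$ with $d\in H_v(k_\Gamma)$, and
\[
d_k=\rho_v(\pi)\,c_v-\rho_v(c_v)\,\pi .
\]
\end{proposition}

\begin{proof}
Since $(b_v)_k=0$, the element $d$ exists by Lemma~\ref{lem:free}(i). Consider the exact sequence
\[
0\longrightarrow\cA/\cA^2\otimes_WT\longrightarrow T_{k_\infty}/\cA^2T_{k_\infty}\longrightarrow T\longrightarrow0 .
\]
By \eqref{eq:H0}, the image of $b_v$ in the cohomology of the middle term comes from a unique element of $\cA/\cA^2\otimes_WH_v(k)$. In the basis $c_v,\pi$ of $\bC_pH_v(k)$, write this element as $A\otimes c_v+B\otimes\pi$. Here $A$ and $B$ are linear forms on $\Hom(\Gamma_\infty,\bQ_p)$ that do not depend on $\Gamma$. The same construction over $k_\Gamma$ sends $t\,d$ to $t\otimes d_k$, so by uniqueness
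\begin{equation}\label{eq:linear}
t\otimes d_k=A|_\Gamma\otimes c_v+B|_\Gamma\otimes\pi .
\end{equation}

The element $d_k$ is a norm from every layer of $k_\Gamma$, so $\rec_v(d_k)|_\Gamma=0$ by local class field theory. By \eqref{eq:linear}, the quadratic form $A\rec_v(c_v)+B\rec_v(\pi)$ vanishes on every line, and hence is zero. The linear forms $\rec_v(c_v)$ and $\rec_v(\pi)$ are independent by Lemma~\ref{lem:tower}. Therefore
\[
A=\alpha\rec_v(\pi),\qquad B=-\alpha\rec_v(c_v)
\]
for some $\alpha\in\bC_p$. Along $K^v$, the first identity in \eqref{eq:const} shows that $A$ restricts to the class of $1-\varphi_v^{-1}$. This equals the class of $\varphi_v-1$, which is non-zero and is the restriction of $\rec_v(\pi)$. So $\alpha=1$, and \eqref{eq:linear} is the required formula.
\end{proof}

\section{Explicit reciprocity and the $\cL$-invariant}

In this section we state the second half of (H.5) and recall the definition of $\cL_{\Sigma,\Gamma}$. Write $\loc_\Sigma$ for the map induced on exterior powers by $U(K)\to H_\Sigma(K)$.

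\begin{conjecture}[{\cite[Conjecture 4.8]{BS}}]\label{conj:rec}
The elements $\loc_\Sigma(\epsilon_K)$ are the images of an element $z\in\bw^gH_\Sigma(k_\infty)$ with $\bigl(\bw_{v\in\Sigma}\Col_v\bigr)(z)=L_{p,\Sigma}^{\chi,\iota}$.
\end{conjecture}

Since the $b_v$ form the basis of $H_\Sigma(k_\infty)$ dual to the $\Col_v$, this says that
\begin{equation}\label{eq:rec}
z=L_{p,\Sigma}^{\chi,\iota}\cdot\bigwedge_{v\in\Sigma}b_v .
\end{equation}

\begin{remark}
Conjectures~\ref{conj:MRS} and~\ref{conj:rec} are phrased in \cite{BS} with exterior biduals. The modules $U(k_\Gamma)$ and $H_\Sigma(k_\infty)$ are free, so their biduals are ordinary exterior powers. The element $z$ is the localization of the element of the bidual of $U(k_\infty)$ that projects to each $\epsilon_K$. These projections are defined by writing $H^1=\ker(P^1\to P^2)$ for a complex of free modules and reducing coefficients in $\bw^gP^1$. They commute with localization, which comes from a morphism of such complexes. Thus the hypotheses of \cite{BS} imply the ones stated here.
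\end{remark}

Put $\Log:=\bw_{v\in\Sigma}\log_v$. Complete $u_1,\dots,u_g$ to a basis of $\bC_pU(k)$ by $r$ elements dual to the forms $\ord_v$, $v\in V_p$. On this basis $\Log\wedge\Ord$ takes the value $\Reg_p$, and $\bw_{v\mid\infty}\ell_v\wedge\Ord$ takes the value $\Reg_\infty$. Hence $\Log\wedge\Ord\neq0$ under (H.3), and \eqref{eq:eta} gives
\begin{equation}\label{eq:etap}
(\Log\wedge\Ord)(\eta)=\prod_{v\mid p,\ v\notin V_p}\bigl(1-\chi(v)^{-1}\bigr)\cdot\frac{\Reg_p}{\Reg_\infty}\cdot L^*(\chi^{-1},0).
\end{equation}

\begin{definition}[{\cite[Definition 5.2]{BS}}]\label{def:L}
Let $\psi_v=\ord_v$ for $v\in V_p\cap\Sigma$, and let $\psi_v=\rec_v(\cdot)|_\Gamma=t\rho_v$ for $v\in V_p\cap\Sigma^c$. Under (H.3), the invariant $\cL_{\Sigma,\Gamma}$ is defined by the following identity of top-degree forms on $\bC_pU(k)$:
\begin{equation}\label{eq:L}
\Log\wedge\bigwedge_{v\in V_p}\psi_v=\cL_{\Sigma,\Gamma}\cdot\Log\wedge\Ord .
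\end{equation}
\end{definition}

\section{The leading term of the Katz $p$-adic $L$-function}

We now prove the results of the introduction by comparing the leading terms of the two sides of \eqref{eq:rec}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $v\in\Sigma$ we choose an element $d_v\in H_v(k_\Gamma)$ and a linear form $\lambda_v$ on $\bC_pH_v(k)$.

If $v\notin V_p$, put $d_v=(b_v)_{k_\Gamma}$ and $\lambda_v=\log_v$. Then $\lambda_v(d_{v,k})=(1-\chi(v)^{-1})\log_v(c_v)$ by \eqref{eq:const}.

If $v\in V_p$, write $(b_v)_{k_\Gamma}=t\,d_v$. By (H.1), $\rho_v$ is a non-zero form on the plane $\bC_pH_v(k)$, so we can choose $\lambda_v$ with
\begin{equation}\label{eq:lambda}
\rho_v\wedge\lambda_v=\ord_v\wedge\log_v .
\end{equation}
Proposition~\ref{prop:key} then gives $\lambda_v(d_{v,k})=(\rho_v\wedge\lambda_v)(\pi\wedge c_v)=\log_v(c_v)$.

Put $d=\bw_{v\in\Sigma}d_v$ and $\lambda=\bw_{v\in\Sigma}\lambda_v$. By \eqref{eq:const},
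\begin{equation}\label{eq:C}
\lambda(d_k)=\prod_{v\in\Sigma}\Bigl(1-\frac{\chi(v)}p\Bigr)^{-1}\prod_{v\in\Sigma\setminus V_p}\bigl(1-\chi(v)^{-1}\bigr)\neq0 .
\end{equation}
In particular, $t$ does not divide $d$ in the free module $\bw^gH_\Sigma(k_\Gamma)$.

Both $\loc_\Sigma(t^r\kappa)$ and $z_{k_\Gamma}$ have image $\loc_\Sigma(\epsilon_{k_n})$ for all $n$, so they are equal by Lemma~\ref{lem:free}(ii). Since $\#(V_p\cap\Sigma)=r-e$, equation \eqref{eq:rec} becomes
\[
t^r\loc_\Sigma(\kappa)=L_{p,\Sigma}^{\chi,\iota}|_\Gamma\cdot t^{r-e}d .
\]
As $t$ is a prime element, it follows that $L_{p,\Sigma}^{\chi,\iota}|_\Gamma=t^eF$ and $\loc_\Sigma(\kappa)=F\,d$ for some $F\in W[[\Gamma]]$. Pass to the bottom layer and apply $\lambda$. By \eqref{eq:MRS},
\[
t^eF(\one)\,\lambda(d_k)=t^e\Bigl(\bigwedge_{v\in\Sigma}\lambda_v\wedge\bigwedge_{v\in V_p}\rho_v\Bigr)(\eta)=\Bigl(\Log\wedge\bigwedge_{v\in V_p}\psi_v\Bigr)(\eta)=\cL_{\Sigma,\Gamma}\cdot(\Log\wedge\Ord)(\eta).
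\]
In the middle step, for each $v\in V_p\cap\Sigma$, we used \eqref{eq:lambda} to replace $\lambda_v$ and $\rho_v$ by $\log_v$ and $\ord_v$ in the same positions.

Now substitute \eqref{eq:etap} and \eqref{eq:C}. The factors $1-\chi(v)^{-1}$ with $v\in\Sigma\setminus V_p$ cancel. Since $\iota$ acts on $\cA_\Gamma^e/\cA_\Gamma^{e+1}$ by $(-1)^e$, we obtain the stated formula. All its factors other than $\cL_{\Sigma,\Gamma}$ are non-zero, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The tower $K_\Sigma$ satisfies (H.1). Along it we have $\psi_v=(\varphi_v-1)\ord_v$ for $v\in V_p\cap\Sigma^c$, so its $\cL$-invariant is $\prod_{v\in V_p\cap\Sigma^c}(\varphi_v-1)\neq0$. Hence $L^\chi_{p,\Sigma}\in\cA^m\setminus\cA^{m+1}$ for some $m\leq e$. Its class modulo $\cA^{m+1}$ is a non-zero polynomial on $\Hom(\Gamma_\infty,\bQ_p)$, and (H.1) excludes only finitely many proper subspaces. So this polynomial is non-zero along some $\Gamma$ that satisfies (H.1), and Theorem~\ref{thm:main} gives $m\geq e$.
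\end{proof}

\subsection{The case when $k$ is imaginary quadratic}

We return to the setting of Theorem~\ref{thm:quad}, with $\Sigma=\{\fp\}$, and assume no conjecture. Define $\xi\in(\bC_p\otimes\cO_L^\times)^\chi$ by $\ell_\infty(\xi)=L'(\chi^{-1},0)$, and put
\[
a_v:=\Bigl(1-\frac{\chi(v)}p\Bigr)\log_v(\xi)\qquad(v\mid p).
\]
Then $\loc_v(\xi)=a_vc_v$ by \eqref{eq:const}. We use the following classical facts about elliptic units.

\begin{theorem}\label{thm:elliptic}
Let $\{v,v'\}=\{\fp,\fq\}$, in either order.
\begin{itemize}
\item[(i)] {\rm(Norm relations; \cite{Stark}, \cite[II.2, II.5.1]{dS}.)} The $\epsilon_K$ are given by elliptic units and form an element $\epsilon\in U(k_\infty)$. The elliptic units of conductor prime to $v$ form an element $\epsilon^v\in U(K^v)$, with $\epsilon_{K^v}=P_v\,\epsilon^v$ and $(\epsilon^v)_k=(1-\chi(v')^{-1})\,\xi$.
\item[(ii)] {\rm(\cite{Yager}, \cite[II.4.14, III.1.4]{dS}.)} The element $F_v:=\Col_v(\loc_v\epsilon)$ equals $L_v^{\chi,\iota}$.
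\item[(iii)] {\rm($p$-adic Kronecker limit formula; \cite{Katz76}, \cite[II.4.12, II.5.2]{dS}.)} The image of $F_v$ in $\Lambda_{K^{v'}}$ is $P_{v'}F_v^*$, where the one-variable function $F_v^*\in\Lambda_{K^{v'}}$ satisfies $F_v^*(\one)=a_v$.
\end{itemize}
\end{theorem}

As in \cite[Remarks 4.1 and 4.9]{BS}, the Katz function is scaled so that (ii) holds exactly.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
By Brumer's theorem \cite{Brumer}, $p$-adic logarithms of multiplicatively independent algebraic units are linearly independent over $\overline{\bQ}$. The line spanned by $\xi$ is defined over $\overline{\bQ}$, so $a_\fp$ and $a_\fq$ are non-zero.

Let $Y\subseteq\bC_pU(k)$ be the subspace of elements that are units at $\fp$. It is a plane, since $\chi(\fq)=1$, and $\xi$ spans the kernel of $\ord_\fq$ on it. As $a_\fp\neq0$, the kernel of $\loc_\fp$ is a line in $Y$ complementary to $\xi$. So the element $x$ of the introduction exists and is unique, and $\xi,x$ is a basis of $Y$. As $a_\fq\neq0$, the map $\loc_\fq$ is injective on $Y$. (Evaluating \eqref{eq:L} on a basis that contains $x$ shows that $\cL_\fp|_\Gamma=\cL_{\{\fp\},\Gamma}$.)

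Theorem~\ref{thm:elliptic}(iii) gives $F_\fp(\one)=0$. We claim that
\begin{equation}\label{eq:claim}
F_\fp\equiv a_\fp\rec_\fq(x)\pmod{\cA^2}.
\end{equation}
Both sides are linear forms on the plane $\Hom(\Gamma_\infty,\bQ_p)$, so it is enough to compare them along the two distinct towers $K^\fq$ and $K^\fp$. Along $K^\fq$, both equal $a_\fp(\varphi_\fq-1)\neq0$, by Theorem~\ref{thm:elliptic}(iii) for $v=\fp$.

Now take $k_\Gamma=K^\fp$. Project the identities $\loc_v(\epsilon)=F_vb_v$ to this tower. Using Theorem~\ref{thm:elliptic}(i), together with \eqref{eq:const} for $v=\fp$ and Theorem~\ref{thm:elliptic}(iii) for $v=\fq$, we find that both sides of each identity contain the factor $P_\fp$. Lemma~\ref{lem:free}(i) allows us to cancel it, which leaves
\[
\loc_\fp(\epsilon^\fp)=F_\fp|_\Gamma\cdot\tilde c_\fp,\qquad \loc_\fq(\epsilon^\fp)=F_\fq^*\cdot(b_\fq)_{k_\Gamma}.
\]
Since $(\epsilon^\fp)_k=0$, we may write $\epsilon^\fp=t\,y$. Write also $F_\fp|_\Gamma=tF$. Divide the two identities by $t$ and pass to the bottom layer. Proposition~\ref{prop:key}, with $\pi=\loc_\fq(x)$, gives
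\[
\loc_\fp(y_k)=F(\one)\,c_\fp,\qquad \loc_\fq(y_k)=a_\fq\bigl(\rho_\fq(\pi)\,c_\fq-\rho_\fq(c_\fq)\,\pi\bigr)=\loc_\fq\bigl(\rho_\fq(x)\,\xi-\rho_\fq(\xi)\,x\bigr).
\]
The first equality shows that $y_k\in Y$, and the second then shows that
\begin{equation}\label{eq:wild}
y_k=\rho_\fq(x)\,\xi-\rho_\fq(\xi)\,x .
\end{equation}
Localizing \eqref{eq:wild} at $\fp$ gives $F(\one)=a_\fp\rho_\fq(x)$, which is \eqref{eq:claim} along $K^\fp$. This proves the claim.

Applying $\iota$, we conclude that $L_\fp^\chi\equiv-a_\fp\cL_\fp\not\equiv0\pmod{\cA^2}$. This is the stated formula, because $\xi=L'(\chi^{-1},0)\,u/\ell_\infty(u)$ and therefore
\[
-\log_\fp(\xi)=\frac{\log_p\iota_p(u)}{\log|\iota_\infty(u)|^2}\cdot L'(\chi^{-1},0).\qedhere
\]
\end{proof}

\end{document}
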